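\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\fmod}{\mathrm{mod}\text{-}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
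\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{center}
{\bf Recollements and tilting modules of arbitrary projective dimension}

\bigskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\bigskip

\begin{quote}
{\footnotesize {\bf Abstract.}
Angeleri H\"ugel, Koenig and Liu attach a recollement of the derived category $\D(R)$ to each tilting $R$-module of projective dimension one. We remove the restriction on the projective dimension. For every $n$-tilting module $T$ and every coresolution $0\to R\to T_0\to\dots\to T_n\to0$ in $\Add T$, the module $T_1\oplus\dots\oplus T_n$ generates a smashing subcategory of $\D(R)$, and the other end of the recollement is described by a ring epimorphism $\lambda:R\to S$. The construction extends to arbitrary silting objects, and there is a version for cotorsion pairs with no bound on projective dimensions. We characterize the recollements that come from $n$-tilting modules. For each $n\ge2$ we find one, over a right noetherian ring, that comes from no tilting module of smaller projective dimension and for which $\lambda$ is not a universal localization.}
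\end{quote}

\section*{Introduction}

A recollement \cite{BBD} of the derived category $\D(R)$ of a ring $R$ is determined by a smashing subcategory, that is, by a localizing subcategory whose right orthogonal class is closed under coproducts. Compact objects always generate smashing subcategories. Direct summands of large tilting modules need not: the tilting $\Z$-module $\mathbb Q\oplus\mathbb Q/\Z$ has a summand $\mathbb Q/\Z$ which does and a summand $\mathbb Q$ which does not. Angeleri H\"ugel, Koenig and Liu \cite[Theorem 4.8]{AKL} found the right summand in projective dimension one. If $0\to R\to T_0\to T_1\to0$ is exact with $T_0,T_1\in\Add T$, then $T_1$ generates a smashing subcategory. For a suitable sequence, this subcategory is also generated by a set $\U$ of finitely presented modules, and the reflection of $R$ is a tilting object in the orthogonal class if and only if the universal localization at $\U$ is a homological epimorphism. Their theorem builds on \cite{CTT,AS,AA}.

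\medskip

The associated ring epimorphisms were later constructed for two-term silting complexes \cite{AMV2,MS}. For longer complexes, Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV3} showed that partial silting objects generate smashing subcategories. Closure of an orthogonal class in $\D(R)$ under coproducts is part of their definition, so their result does not tell which summands of a given tilting module qualify. A different line of work, see \cite{CX,PX}, produces recollements with middle term $\D(\End T)$ and with $\D(R)$ as an end term. Here, as in \cite{AKL}, it is $\D(R)$ that gets decomposed.

The proof in \cite{AKL} rests on the fact that orthogonality to a module $M$ of projective dimension one can be tested on cohomology. It follows that $M$ generates a smashing subcategory as soon as its Ext-orthogonal class in $\Mod R$ is closed under direct sums. This is false in projective dimension two (Example \ref{fail}). The purpose of this article is to show that the recollement nevertheless exists in every dimension, and to determine which recollements arise.

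\medskip

Section 1 recalls the tools. In the second section we construct a recollement from any set of modules generating a hereditary cotorsion pair whose right hand class is closed under direct sums (Theorem \ref{cotorsion}). The third section contains the main result, Theorem \ref{main}, which extends \cite[Theorem 4.8]{AKL} to all $n$-tilting modules and all coresolutions of $R$. Its key step, Proposition \ref{silting}, holds for all silting objects, bounded or not. Section four goes in the opposite direction. By Theorem \ref{converse}, a recollement comes from an $n$-tilting module if and only if the reflection of $R$ has no positive cohomology and the smashing subcategory is generated by a strongly exceptional module of projective dimension at most $n$.

One might hope for more, namely that these recollements are given by universal localizations, or can be obtained from some other tilting module of projective dimension one. The last section shows that neither is true. For every $n\ge2$, Theorem \ref{strict} provides an $n$-tilting module whose only non-trivial recollement is not given by a universal localization and does not come from any tilting module of smaller projective dimension.

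\section{Localizations, aisles and tilting modules}

This section fixes the notation and records the known results that will be used.

\subsection{Notation.}
Modules are right modules over a ring $R$, and $\fmod R$ is the class of modules having a resolution by finitely generated projectives. We write $\D=\D(R)$ for the unbounded derived category, $\Hom$ for its morphisms, and $(\D^{\le0},\D^{\ge0})$ for the standard t-structure. For a class $\C$ in $\D$ put
\[
\C^{\perp>0}=\{Z\in\D\mid \Hom(C,Z[i])=0\text{ for all }C\in\C,\ i>0\},
\]
and define $\C^{\perp\le0}$ likewise. For a class $\U$ of modules, we denote by $\U^{\perp_1}$, $\U^\perp$ and $\widehat\U$ the classes of all \emph{modules} $N$ with $\Ext^i_R(\U,N)=0$ for $i=1$, for all $i\ge1$, and for all $i\ge0$, respectively. Throughout, $n\ge1$.

\subsection{Recollements.}\label{loc}
Let $\C$ be a set of objects of $\D$. Let $\X=\Tria\C$ be the smallest triangulated subcategory which contains $\C$ and is closed under coproducts, and let $\Y$ consist of all $Z$ with $\Hom(\C,Z[i])=0$ for all $i\in\Z$. Each $Z\in\D$ has a functorial triangle
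\[
aZ\to Z\to qZ\to\qquad\text{with } aZ\in\X,\ qZ\in\Y,
\]
and $\X$ is the left orthogonal class of $\Y$, see \cite[4.5]{AJS1}. The symbols $\Y,a,q$ always refer to the category $\X$ under discussion. One calls $\X$ \emph{smashing} if $\Y$ is closed under coproducts. In this case the endofunctors $a$ and $q$ of $\D$ preserve coproducts, $qR$ is compact in $\Y=\Tria qR$, and there is a recollement \cite{NS}
\[
\xymatrix@C=4em{\Y\ar[r]|{\ \mathrm{inc}\ } & \D(R)\ar@/_1pc/[l]_{q}\ar@/^1pc/[l]\ar[r]|{\ a\ } & \X.\ar@/_1pc/[l]\ar@/^1pc/[l]^{\mathrm{inc}}}
\]

\subsection{Aisles.}\label{aisle}
Let $\Susp\C$ be the smallest subcategory which contains the set $\C$ and is closed under coproducts, extensions and the shift $[1]$. For instance, $\Susp R=\D^{\le0}$. By \cite[3.2]{AJS2}, each $Z\in\D$ has a triangle $A\to Z\to Z'\to$ with $A\in\Susp\C$ and $Z'\in\C^{\perp\le0}$. If $A$ and $Z$ lie in $\C^{\perp>0}$, then so does $Z'$, whence $Z'\in\Y$ and $A\cong aZ$. So, for $\X=\Tria M$,
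\begin{equation}\label{star}
\text{if }\Susp M\subseteq M^{\perp>0},\text{ then }\
M^{\perp>0}=\{Z\in\D\mid aZ\in\Susp M\}.
\end{equation}

\subsection{Ring epimorphisms.}\label{epi}
A full subcategory $\W$ of $\Mod R$ is closed under products, direct sums, kernels and cokernels if and only if it is the essential image of restriction along a ring epimorphism $\lambda:R\to S$, which is then unique up to equivalence \cite[1.2]{GP}. We write $\W=\Mod S$. The $\W$-reflection of a module $N$ is $N\to N\otimes_RS$, and $\W$ is closed under extensions if and only if $\Tor_1^R(S,S)=0$ \cite[4.8]{Sch}. The epimorphism is \emph{homological} if $\Tor_i^R(S,S)=0$ for all $i>0$, or equivalently, if the restriction $\D(S)\to\D(R)$ is fully faithful \cite[4.4]{GL}. If $\lambda$ is the universal localization at a set $\Sigma$ of maps between finitely generated projectives, then $\W$ consists of the modules $N$ such that $\Hom_R(\sigma,N)$ is bijective for all $\sigma\in\Sigma$ \cite[Chapter 4]{Sch}.

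\subsection{Tilting modules and silting objects.}\label{tilt}
A module $M$ is \emph{strongly exceptional} if $\Ext_R^i(M,M^{(I)})=0$ for all $i>0$ and all sets $I$. A module $T$ is \emph{$n$-tilting} if it is strongly exceptional, $\pd T\le n$, and there is an exact sequence
\begin{equation}\label{cores}
0\to R\to T_0\to T_1\to\dots\to T_n\to0\qquad\text{with } T_i\in\Add T.
\end{equation}
Given such a \emph{coresolution}, we set
\[
T_+=T_1\oplus\dots\oplus T_n .
\]
Tilting modules $T,T'$ are \emph{equivalent} if $T^\perp=T'^\perp$, and then $\Add T=\Add T'$ \cite{AC}. As in \cite{AKL}, a \emph{tilting object} of a triangulated category is a compact generator without self-extensions in non-zero degrees. An object $T\in\D$ is \emph{silting} if $T^{\perp>0}=\Susp T$. This implies $\Tria T=\D$.

We will use two finite type theorems. If $T$ is a tilting module, then $T^\perp=\U^\perp$ for a set $\U\subseteq\fmod R$ \cite{BS}; after adding syzygies to $\U$ we have $T^\perp=\U^{\perp_1}$. If a silting object $T$ is a bounded complex of projectives, then $T^{\perp>0}=\mathcal P^{\perp>0}$ for a set $\mathcal P$ of compact objects \cite[Theorem 3.6]{MV}; see \cite[4.2]{AMV1} for the comparison of definitions.

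\subsection{Filtrations.}\label{filt}
Let $\U$ be a set of modules. A module is \emph{$\U$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, with successive quotients in $\U$. Eklof's lemma says that, for each $i\ge0$, the vanishing of $\Ext_R^i(\U,N)$ implies that of $\Ext_R^i(C,N)$ for all $\U$-filtered $C$. By a theorem of Eklof and Trlifaj, each module embeds in a module from $\U^{\perp_1}$ with $\U$-filtered cokernel. See \cite[3.1.2 and 3.2.1]{GT}.

\medskip

The next lemma is a standard fact of silting theory, compare \cite[4.2]{AMV1}. We prove it in the form we need.

\begin{lem}\label{tower}
Let $M$ be a strongly exceptional module of finite projective dimension, and let $Z\in\Susp M$. Then $Z\in M^{\perp>0}$, and $H^0(Z)$ is a quotient of a direct sum of copies of $M$. In particular, tilting modules are silting objects.
\end{lem}

\begin{proof}
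Starting from $Z_0=Z$, form triangles $M^{(I_m)}[m]\to Z_m\to Z_{m+1}\to$, where $I_m=\Hom(M[m],Z_m)$ and the first map is the canonical one. By induction, $\Hom(M[j],Z_m)=0$ for $0\le j<m$. Let $Z_\infty$ be the homotopy colimit of the $Z_m$. The cone of $Z_m\to Z_\infty$ lies in $\D^{\le-m-1}$. As $\pd M$ is finite, for each $i$ the map $\Hom(M,Z_m[i])\to\Hom(M,Z_\infty[i])$ is bijective for large $m$. Hence $Z_\infty\in M^{\perp\le0}$, and so the morphism $Z\to Z_\infty$ is zero.

For $i>0$ the maps $\Hom(M,Z_m[i])\to\Hom(M,Z_{m+1}[i])$ are injective, because $\Ext_R^{m+i}(M,M^{(I_m)})=0$. Therefore $\Hom(M,Z[i])=0$. Further, the surjection $H^0(Z)\to H^0(Z_1)\cong H^0(Z_\infty)$ is zero, so $M^{(I_0)}\to H^0(Z)$ is onto. The last statement follows from \eqref{star}, since $\Tria T=\D$ for a tilting module $T$.
\end{proof}

\section{Constructing recollements from cotorsion pairs}

In higher projective dimension, orthogonality to a module cannot be tested on cohomology. The following condition on the functor $q$ restores this property.

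\begin{prop}\label{cohom}
Let $\C\subseteq\D^{\le0}$ be a set, $\X=\Tria\C$, and $\W=\Y\cap\Mod R$. Assume that $q(\D^{\le0})\subseteq\D^{\le0}$.
\begin{enumerate}
\item A complex lies in $\Y$ if and only if all its cohomologies lie in $\W$. An object $C\in\D^{\le0}$ lies in $\X$ if and only if $\Hom(C,\W[i])=0$ for all $i\in\Z$.
\end{enumerate}
If moreover $\W$ is closed under direct sums, then the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\X$ is smashing, and $\W=\Mod S$ for a ring epimorphism $\lambda:R\to S$ with $\Tor_1^R(S,S)=0$. We have $H^0(qN)\cong N\otimes_RS$ for every module $N$.
\item A ring homomorphism $\mu:R\to S'$ factors through $\lambda$ if and only if $C\lten_RS'=0$ for all $C\in\C$.
\item $\End(qR)\cong S$, and $\Hom(qR,qR[i])=0$ for $i>0$. The object $qR$ is a tilting object in $\Y$ if and only if $\lambda$ is homological. In this case $qR\cong S$, and restriction is an equivalence $\D(S)\to\Y$.
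\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Z\in\Y$. The canonical map $\tau^{\le0}Z\to Z$ factors through $q\tau^{\le0}Z$. This object lies in $\D^{\le0}$, so the map $q\tau^{\le0}Z\to Z$ lifts to $\tau^{\le0}Z$. By the universal property of truncation, the composite $\tau^{\le0}Z\to q\tau^{\le0}Z\to\tau^{\le0}Z$ is the identity. Thus $\Y$ is closed under truncations, and $H^i(Z)\in\W$ for all $i$.

Now let $Z$ have all cohomologies in $\W$, and let $C\in\D^{\le0}$ satisfy $\Hom(C,\W[i])=0$ for all $i$. There are no non-zero maps from $C$ to shifts of the bounded complexes $\tau^{\ge-m}\tau^{\le0}Z$, and hence none to their homotopy limit $\tau^{\le0}Z$. So $\Hom(C,Z)\cong\Hom(C,\tau^{\le0}Z)=0$. Applied to $C\in\C$ and to the shifts of $Z$, this gives $Z\in\Y$. Applied to all $Z\in\Y$, it gives the non-trivial half of the second assertion.

(2) By (1), $\Y$ is closed under coproducts. Clearly $\W$ is closed under products and extensions. The kernel and cokernel of a map in $\W$ are the cohomologies of its cone, so they lie in $\W$. Now \ref{epi} yields $\lambda$. For $W\in\W$ we have $\Hom(N,W)\cong\Hom(qN,W)\cong\Hom(H^0(qN),W)$, so $N\to H^0(qN)$ is the $\W$-reflection.

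(3) A complex of $S'$-modules is acyclic if it has no non-zero maps to shifts of an injective cogenerator. By adjunction, the vanishing of all $C\lten_RS'$ therefore means that every $S'$-module restricts to a module in $\W$. This holds if $\mu$ factors through $\lambda$. Conversely, suppose it holds. Then $S'_R$ is an $S$-module. Left multiplications in $S'$ are $R$-linear, hence $S$-linear, so $s\mapsto1\cdot s$ is a ring homomorphism $S\to S'$ extending $\mu$.

(4) The first two claims follow from (2) and the isomorphisms $\Hom(qR,qR[i])\cong H^i(qR)$. If $qR$ is a tilting object, these also give $qR\cong S$. Then $\Ext_R^i(S,W)\cong\Hom(R,W[i])=0$ for $W\in\W$ and $i>0$. Taking $W=\Hom_\Z(S,\mathbb Q/\Z)$ we obtain $\Tor_i^R(S,S)=0$.

Conversely, let $\lambda$ be homological. Then $\Hom(\cone\lambda,\W[i])=0$ for all $i$, so $\cone\lambda\in\X$ by (1), and $qR\cong S$. Hence $\Y=\Tria S$ is the essential image of the fully faithful functor $\D(S)\to\D(R)$, and $qR$ is a tilting object in it.
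\end{proof}

The equality $\U^{\perp_1}=\U^\perp$ says that the cotorsion pair generated by $\U$ is hereditary. It is automatic in projective dimension at most one. So the next result contains \cite[Corollary 4.4]{AKL}.

\begin{thm}\label{cotorsion}
Let $\U$ be a set of modules, of finite or infinite projective dimension, such that $\U^{\perp_1}=\U^\perp$. Put $\X=\Tria\U$. Then $q(\D^{\le0})\subseteq\D^{\le0}$, and $\Y$ consists of the complexes with all cohomologies in $\widehat\U$. If $\U^\perp$ is closed under direct sums, then $\D(R)$ is a recollement of $\Y$ and $\X$, and all conclusions of Proposition \ref{cohom} hold with $\W=\widehat\U$.
\end{thm}

\begin{proof}
Let $Z\in\D^{\le0}$. Applying \ref{aisle} to the set $\U[-1]$, we get a triangle $A\to Z\to Z'\to$ with $A\in\X\cap\D^{\le1}$ and $\Hom(\U,Z'[i])=0$ for all $i\le1$. In particular $Z'\in\D^{\le0}$.

Represent $Z'$ by a homotopically injective complex $E$ of injective modules, and let $B=\Ker(E^0\to E^1)$. Then $E^0\to E^1\to\cdots$ is an injective resolution of $B$. Hence
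\[
\Hom(U,Z'[i])\cong H^i(\Hom_R(U,E))\cong\Ext_R^i(U,B)\qquad(U\in\U,\ i\ge1).
\]
The case $i=1$ gives $B\in\U^{\perp_1}=\U^\perp$, so all these groups vanish. Thus $Z'\in\Y$ and $qZ\cong Z'\in\D^{\le0}$. Now apply Proposition \ref{cohom}. Note that $\widehat\U$ is closed under direct sums if $\U^\perp$ is, because a direct sum embeds in the corresponding product.
\end{proof}

\section{Constructing recollements from tilting modules}

We begin with an arbitrary silting object $T$, and put $\V=T^{\perp>0}=\Susp T$. After a shift we may assume $T\in\D^{\le0}$. Indeed, the cone of $\bigoplus_{m\ge0}T[m]\to\prod_{m\ge0}T[m]$ does not change when finitely many indices are omitted. So it lies in $\bigcap_m\V[m]=0$, and applying $H^0$ shows that $H^m(T)=0$ for large $m$.

By a \emph{coresolution} of $R$ we now mean a sequence of triangles
\[
K_i\to T_i\to K_{i+1}\to\qquad(i\ge0)
\]
with $K_0=R$, $T_i\in\Add T$ and $\V\subseteq K_i^{\perp>0}$. Such sequences exist, because $\V\subseteq\D^{\le0}=R^{\perp>0}$ and $\V$ is the right hand class of a co-t-structure with coheart $\Add T$ \cite[Section 3.2]{AMV3}. For a tilting module, every sequence \eqref{cores} splits into triangles of this kind, with $T_i=K_i=0$ for $i>n$; the condition on $K_i$ follows by descending induction.

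\begin{prop}\label{silting}
Let $T\in\D^{\le0}$ be a silting object. Take any coresolution of $R$, and put $T_+=\bigoplus_{i\ge1}T_i$ and $\X=\Tria T_+$. Then
\begin{enumerate}
\item $\X$ is smashing, and $qR\cong qT_0$;
\item $a(\V)\subseteq\Susp T_+$ and $q(\D^{\le0})\subseteq\V\subseteq\D^{\le0}$;
\item $\V=\D^{\le0}\cap T_+^{\perp>0}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work with $\X'=\Tria(T_+\oplus K_1)$ and the corresponding $\Y',a',q'$.

\emph{Step 1: $\V\cap\Y\subseteq\Y'$.} For $Z\in\Y$, the triangles of the coresolution give $\Hom(K_1,Z[j])\cong\Hom(K_{1+m},Z[j+m])$ for all $m\ge0$. If $Z\in\V$, the right hand side vanishes for large $m$.

\emph{Step 2: the functors on $\V$.} We have $\Susp T_+\subseteq\V\subseteq T_+^{\perp>0}$. For $V\in\V$ we thus get $aV\in\Susp T_+$ from \eqref{star}, and consequently $qV\in\V$. By Step 1, $qV\in\Y'$. Hence $a'V\cong aV$ and $q'V\cong qV$.

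\emph{Step 3: $q'(\D^{\le0})\subseteq\V$.} Consider the class of all $Z$ with $q'Z\in\V$. It contains $\V$ by Step 2. It contains $R$, because $K_1\in\X'$ implies $q'R\cong q'T_0$. It is closed under extensions and under $[1]$. It is also closed under coproducts, since $q'(\bigoplus Z_j)\cong q'(\bigoplus q'Z_j)$ and $\V$ is closed under coproducts. So it contains $\Susp R=\D^{\le0}$.

\emph{Step 4: $\X'$ is smashing.} The objects $T_+$ and $K_1$ lie in $\D^{\le0}$, so Proposition \ref{cohom} applies to $\X'$. By Step 3, every module in $\Y'$ lies in $\V$. Conversely, a module $N\in\V$ satisfies $\Hom(T_+,N[i])=0$ for all $i\ne0$. Together with Step 1 this shows
\[
\Y'\cap\Mod R=\{N\in\V\cap\Mod R\mid\Hom_R(H^0(T_+),N)=0\}.
\]
This class is closed under direct sums, so $\X'$ is smashing.

\emph{Step 5: $\X'=\X$.} By Step 4, $a'$ preserves coproducts. So the objects $Z$ with $a'Z\in\X$ form a triangulated subcategory closed under coproducts. It contains $T$ by Step 2, and therefore equals $\D$. Thus $\X'=\X$, and (1) and (2) are proved.

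Finally, let $Z\in\D^{\le0}\cap T_+^{\perp>0}$. Then $aZ\in\Susp T_+\subseteq\V$ by \eqref{star}, and $qZ\in\V$ by (2). Hence $Z\in\V$. This proves (3), the other inclusion being clear.
\end{proof}

By \eqref{star}, it follows that $T_+^{\perp>0}$ is closed under coproducts. So $T_+$ is always a partial silting object in the sense of \cite{AMV3}.

Next we adapt a coresolution to a prescribed set of modules. The construction of the tilting module below goes back to \cite{AC}, and the use of a coresolution of $\U$ is taken from the case $n=1$ in \cite[Theorem 3.4]{MS}.

\begin{lem}\label{adapt}
Let $\U$ be a set of modules of projective dimension at most $n$ such that $\U^{\perp_1}=\U^\perp$, and assume that this class is closed under direct sums. Then there are an $n$-tilting module $T$ with $T^\perp=\U^\perp$ and a coresolution \eqref{cores} with $\Tria T_+=\Tria\U$.
\end{lem}

\begin{proof}
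Applying the Eklof--Trlifaj theorem $n$ times, starting with a module $N$, we obtain an exact sequence
\[
0\to N\to B_0\to\dots\to B_{n-1}\to B_n\to0
\]
with $B_0,\dots,B_{n-1}\in\U^\perp$, in which $B_0/N$ and $B_1,\dots,B_n$ are $\U$-filtered. Also $B_n\in\U^\perp$, since $\Ext_R^i(U,B_n)\cong\Ext_R^{i+n}(U,N)=0$ for $U\in\U$ and $i>0$.

Let $L$ be the module $B_0\oplus\dots\oplus B_n$ obtained for $N=\bigoplus_{U\in\U}U$. It is $\U$-filtered and lies in $\U^\perp$, and the exact sequence shows that $L^\perp\subseteq\U^\perp$ and $\U\subseteq\Tria L$. Now take the sequence for $N=R$ and add the identity $L\to L$ in positions $0$ and $1$. Call the resulting terms $T_0,\dots,T_n$, and let $T$ be their direct sum.

The module $T$ is $(\U\cup\{R\})$-filtered, so Eklof's lemma gives $\pd T\le n$ and $\U^\perp\subseteq T^\perp\subseteq L^\perp\subseteq\U^\perp$. Since $T^{(I)}\in\U^\perp$ for all $I$, we conclude that $T$ is $n$-tilting. The module $T_+$ has $L$ as a summand, so $\U\subseteq\Tria T_+$. As $T_+$ is $\U$-filtered, $\Ext_R^i(T_+,\widehat\U)=0$ for all $i\ge0$. By Theorem \ref{cotorsion} and Proposition \ref{cohom}(1), this means $T_+\in\Tria\U$.
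\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $T$ be an $n$-tilting module over a ring $R$. Every coresolution \eqref{cores} induces a recollement
\[
\xymatrix@C=4em{\Y\ar[r]|{\ \mathrm{inc}\ } & \D(R)\ar@/_1pc/[l]_{q}\ar@/^1pc/[l]\ar[r]|{\ a\ } & \X\ar@/_1pc/[l]\ar@/^1pc/[l]^{\mathrm{inc}}}
\]
with $\X=\Tria(T_1\oplus\dots\oplus T_n)$, and the following statements hold.
\begin{enumerate}
\item $T_+$ is a strongly exceptional generator of $\X$, and $T_+^\perp=T^\perp$.

\item $\widehat{T_+}=\Mod S$ for a ring epimorphism $\lambda:R\to S$ with $\Tor_1^R(S,S)=0$, and $\Y$ consists of the complexes whose cohomologies are $S$-modules. As an $R$-module, $S$ is the quotient of $T_0$ by the trace of $T_+$.

\item $qR$ is a compact generator of $\Y$ with endomorphism ring $S$ and without self-extensions in positive degrees. It is a tilting object in $\Y$ if and only if $\lambda$ is homological. In this case $qR\cong S$ and $\Y\simeq\D(S)$, and the recollement is the one induced by $\lambda$.

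\item For every set of modules $\U$ with $\U^{\perp_1}=T^\perp$, the coresolution can be chosen such that $\X=\Tria\U$. Then $\lambda$ is universal among the ring homomorphisms $R\to S'$ with $U\lten_RS'=0$ for all $U\in\U$. There is always such a set $\U$ inside $\fmod R$.

\item There are a ring $E$ and a triangle equivalence $\X\to\D(E)$ sending $T_+$ to $E$ if and only if $T_+\in\fmod R$. This holds for some coresolution if and only if $T$ is equivalent to a tilting module in $\fmod R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{tower}, $T$ is silting. So Proposition \ref{silting} provides the recollement and statement (1), and it shows that Proposition \ref{cohom} applies. This gives (2) and (3), except for the formula for $S$. For the latter, recall that $qR\cong qT_0$ and $aT_0\in\Susp T_+$. So there is an exact sequence
\[
H^0(aT_0)\to T_0\to S\to0 .
\]
By Lemma \ref{tower}, the kernel of $T_0\to S$ is contained in the trace of $T_+$. Equality holds because $\Hom_R(T_+,S)=0$.

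(4) The class $\U^{\perp_1}=T^\perp$ is closed under cosyzygies and contains the $n$-th cosyzygy of every module. By dimension shifting, $\U^{\perp_1}=\U^\perp$, and the modules in $\U$ have projective dimension at most $n$. Moreover, $T^\perp=\Susp T\cap\Mod R$ is closed under direct sums. The tilting module given by Lemma \ref{adapt} is equivalent to $T$, so its coresolution has terms in $\Add T$. The universal property is Proposition \ref{cohom}(3), and the last sentence is the finite type theorem in \ref{tilt}.

(5) If the equivalence exists, then $T_+$ is compact in $\X$. Since $a$ preserves coproducts, $T_+$ is then compact in $\D$, that is, $T_+\in\fmod R$. The converse is Keller's theorem \cite{Ke}, applied to the tilting object $T_+$ of $\X$.

If $T_+$ is compact, then so is $T_0$ by \eqref{cores}, and $T_0\oplus T_+\in\fmod R$ is a tilting module equivalent to $T$ by (1). Conversely, let $T\in\fmod R$. Then $T$ is a tilting object in $\D$, so the compact objects are identified with $\mathcal K^b(\add T)$, and $R$ is isomorphic to a bounded complex over $\add T$. Its terms in degrees below $0$ and above $n$ can be split off, since $\Hom(R,T[i])=0$ for $i>0$ and $\Hom(T,R[i])=0$ for $i>n$. What remains is a coresolution in $\add T$.
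\end{proof}

\begin{rem}
(1) For $n=1$ and $\U\subseteq\fmod R$, the universal property in (4) is that of the universal localization at $\U$. So we recover \cite[Theorem 4.8]{AKL}.

(2) As in dimension one, the recollement depends on the coresolution and may be trivial: adding the identity $T\to T$ to \eqref{cores} makes $\Y=0$. We do not claim that $\X$ is generated by compact objects for every coresolution.
\end{rem}

We record two situations in which $\lambda$ is homological. The first one extends \cite[Corollary 4.9]{AKL}.

\begin{cor}\label{zero}
If $\Hom_R(T_+,T_0)=0$, then $\lambda$ is an injective homological epimorphism, $S_R\cong T_0$, and $\Y=\Tria T_0$.
\end{cor}

\begin{proof}
We have $T_0\in\widehat{T_+}\subseteq\Y$ and $T_0/R\in\X$. So $R\to qR$ is the embedding $R\to T_0$. Since $\Hom(qR,qR[i])\cong H^i(T_0)$, Theorem \ref{main}(3) applies.
\end{proof}

For noetherian rings, the second one also follows from $\Tor_1^R(S,S)=0$ by \cite[4.5]{AMSTV}.

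\begin{cor}
If $R$ is commutative, then $\lambda$ is flat for every tilting module and every coresolution. In particular, $\Y\simeq\D(S)$.
\end{cor}

\begin{proof}
The ring $S$ is commutative, since $\lambda$ is an epimorphism. Let $\mathfrak q$ be a prime ideal of $S$ and $\mathfrak p=\lambda^{-1}(\mathfrak q)$. The residue field $k(\mathfrak p)$ is a direct summand of the $R$-module $k(\mathfrak q)$, so it lies in $\widehat{T_+}\subseteq T^\perp$. Choose $\U\subseteq\fmod R$ with $\U^{\perp_1}=T^\perp$. For $U\in\U$, the vanishing of $\Ext^1_R(U,k(\mathfrak p))$ shows that $U_{\mathfrak p}$ is free. Therefore all $R_{\mathfrak p}$-modules lie in $T^\perp$. Thus $(T_+)_{\mathfrak p}$ is projective over $R_{\mathfrak p}$, hence free, and it is zero because $\Hom_R(T_+,k(\mathfrak p))=0$. It follows that $R_{\mathfrak p}\in\widehat{T_+}$, that is, $R_{\mathfrak p}\cong R_{\mathfrak p}\otimes_RS$. So $S_{\mathfrak q}$ is flat over $R$ for every $\mathfrak q$.
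\end{proof}

\section{Recovering tilting modules from recollements}

We now determine the recollements that occur in Theorem \ref{main}. The first step is a higher version of Bongartz's universal extension.

\begin{lem}\label{bongartz}
Let $M$ be a strongly exceptional module with $\pd M\le n$. Put $\X=\Tria M$, and assume $q(\D^{\le0})\subseteq\D^{\le0}$. Then every module $N$ admits an exact sequence
\[
0\to N\to B\to M^{(I_1)}\to\dots\to M^{(I_n)}\to0
\]
with $B\in M^\perp$ and non-empty sets $I_j$.
\end{lem}

\begin{proof}
Set $Z_n=N$. For $j=n,\dots,1$, let $I_j=\Hom(M[-j],Z_j)$ and complete the canonical map to a triangle
\[
M^{(I_j)}[-j]\to Z_j\to Z_{j-1}\to .
\]
Descending induction shows that $Z_j\in\D^{\ge0}$ and that $\Hom(M,Z_j[i])=0$ for $i>j$. In particular, $B=Z_0$ lies in $M^{\perp>0}$. By Lemma \ref{tower} and \eqref{star} we have $aB\in\Susp M\subseteq\D^{\le0}$, and by assumption $qB\cong qN\in\D^{\le0}$. Hence $B$ is a module.

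Put $C_j=\cone(N\to Z_j)[j]$. The octahedral axiom gives triangles
\[
N\to B\to C_0\to\qquad\text{and}\qquad C_{j-1}\to M^{(I_j)}\to C_j\to\quad(1\le j\le n).
\]
Starting from $C_n=0$ we see that all $C_j$ lie in $\D^{\ge0}$. Starting from $C_0$ we see that they all lie in $\D^{\le0}$. So these triangles are short exact sequences of modules, and we splice them.
\end{proof}

\begin{thm}\label{converse}
The following are equivalent for a subcategory $\X=\Tria\C$ of $\D(R)$, where $\C$ is a set.
\begin{enumerate}
\item $\X=\Tria T_+$ for some $n$-tilting module $T$ and some coresolution \eqref{cores}.
\item $\X$ is smashing, $H^i(qR)=0$ for all $i>0$, and $\X=\Tria M$ for a strongly exceptional module $M$ with $\pd M\le n$.
\item $\X=\Tria\U$ for a set $\U$ of modules of projective dimension at most $n$ such that $\U^{\perp_1}=\U^\perp$ and this class is closed under direct sums.
\end{enumerate}
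Given $M$ as in {\rm(2)}, one can arrange $\Add T_+=\Add M$ in {\rm(1)}. Given $T$ as in {\rm(1)}, one can arrange $\U^{\perp_1}=T^\perp$ in {\rm(3)}.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is contained in Proposition \ref{silting}, and (3)$\Rightarrow$(1) is Lemma \ref{adapt}.

(2)$\Rightarrow$(1): The functors $a$ and $q$ preserve coproducts. So $q$ maps $\D^{\le0}=\Susp R$ into $\D^{\le0}$, and $M^\perp$ is closed under direct sums by Lemma \ref{tower} and \eqref{star}. Apply Lemma \ref{bongartz} to $N=R$, and set $T=B\oplus M$. The module $B/R$ has a finite coresolution in $\Add M$, so $\pd B/R\le n$ and $M^\perp\subseteq(B/R)^\perp$. Hence $\pd T\le n$ and $M^\perp\subseteq T^\perp$. Since $T^{(I)}\in M^\perp$ for all $I$, the module $T$ is $n$-tilting, and Lemma \ref{bongartz} has provided the required coresolution.

(1)$\Rightarrow$(3): Let $A$ be the direct sum of $T$ and all syzygies in a projective resolution of $T$. Then $A^{\perp_1}=T^\perp$. Choose an exact sequence $0\to N\to F\to A\to0$ with $F$ free. Lemma \ref{bongartz}, for $M=T_+$, yields an exact sequence $0\to N\to B\to C\to0$ in which $B\in T_+^\perp=T^\perp$ and $C$ has a finite coresolution in $\Add T_+$. In particular $C\in\X$ and $T^\perp\subseteq C^\perp$. The pushout $P$ of $N\to F$ and $N\to B$ fits into exact sequences
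\[
0\to B\to P\to A\to0,\qquad 0\to F\to P\to C\to0 .
\]
The first one splits, so $C^{\perp_1}\subseteq P^{\perp_1}\subseteq A^{\perp_1}=T^\perp$. Therefore $\U=\{C,T_+\}$ satisfies $\U^{\perp_1}=\U^\perp=T^\perp$ and $\Tria\U=\X$.
\end{proof}

\begin{rem}
Together with Theorem \ref{main}(4), this describes all recollements attached to a fixed tilting module $T$: they are given by the categories $\Tria\U$ with $\U^{\perp_1}=T^\perp$.

The implication (2)$\Rightarrow$(1) may be compared with \cite[Theorem 2.4]{AKL}. That theorem works in a general triangulated category, but it requires the morphisms between the generators of the two ends to be concentrated in two degrees. Here there is no condition on $\Hom(qR,M[i])$, and it is $M$ rather than $qR$ that becomes a summand of the result.
\end{rem}

\section{Examples in higher projective dimension}

The examples below show how higher dimensions differ from dimension one. Let $k$ be a field.

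\begin{ex}\label{fail}
{\it There is a module $M$ of projective dimension two such that $M^\perp$ is closed under direct sums, but $\Tria M$ is not smashing. So the hypothesis $\U^{\perp_1}=\U^\perp$ in Theorem \ref{cotorsion} cannot be omitted.}

Let $R$ be the algebra with radical square zero given by the quiver $0\to1\rightrightarrows2$. The simple module $S_0$ has projective dimension two and first syzygy $S_1$, and $S_2$ is projective. For a $k[x]$-module $V$, let $\Phi V$ be the representation $V\rightrightarrows V$, with maps $1$ and $x$, of the Kronecker algebra $\Lambda=eRe$, where $e=e_1+e_2$. The functor $\Phi$ induces isomorphisms on all Hom and Ext groups. Regard $G=\Phi(k[x,x^{-1}])$ as an $R$-module vanishing at the vertex $0$, and put $M=S_0\oplus G$. As $G$ is $\{S_1,S_2\}$-filtered, $\pd M=2$ and $M^\perp=S_0^\perp$. This class is closed under direct sums.

The functor $Z\mapsto Ze$ from $\D(R)$ to $\D(\Lambda)$ has the right adjoint $j_*=\mathbf R\Hom_\Lambda(Re,-)$. It preserves coproducts, because $Re$ is compact over $\Lambda$. We have
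\[
\Hom(M,j_*\Phi V[i])\cong\Ext^i_{k[x]}(k[x,x^{-1}],V).
\]
These groups vanish for $V_m=k[x]/(x^{m+1})$. For $V=\bigoplus_{m\ge0}V_m$, the group in degree one is non-zero. Indeed, if $w_m$ generates $V_m$, the equations $v_m-xv_{m+1}=w_m$, $m\ge0$, have no solution in $V$, since $v_0$ would have the non-zero component $x^mw_m$ for every $m$. Thus $\Y$ is not closed under coproducts.
\end{ex}

We now construct rings over which a given dimension $n\ge2$ is really needed. Let $O=k[[x]]$ and $Q=k((x))$. Let $S=M_{2n-1}(Q)$, with rows and columns indexed by $1,\dots,n,1',\dots,(n-1)'$ and with matrix units $E_{bc}$. Put $e_i=E_{ii}+E_{i'i'}$ for $i<n$, put $e_n=E_{nn}$, and define
\[
J=xO\,E_{11}\ \oplus\ \bigoplus_{b\ne1}O\,E_{b1}\ \oplus\ \bigoplus_{i<n}k\,E_{i',i+1},
\qquad R=\bigoplus_{i=1}^nke_i\ \oplus\ J .
\]
Multiplying matrix units shows that $R$ is a subring of $S$ and that $J$ is an ideal of $R$. The elements of $J$ with zero $(1,1)$-entry form a nilpotent ideal with factor ring $O\times k^{n-1}$. So $R$ is semiperfect, with radical $J$ and indecomposable projectives $e_iR$. Consider the submodules $H_i=E_{ii}R$ of $S_R$, that is,
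\[
H_1=OE_{11},\qquad H_i=kE_{ii}\oplus OE_{i1}\quad(2\le i\le n).
\]
The ring $R$ acts on $H_1\cong O$ through the $(1,1)$-entry. Call a module $N$ \emph{torsion} if $N\otimes_RS=0$.

\begin{lem}\label{ring}
\begin{enumerate}
\item $R$ is right noetherian of right global dimension at most $n$.
\item The inclusion $R\to S$ is a ring epimorphism, and $S$ is a flat left $R$-module.
\item The injective envelope of a torsion module is torsion.
\item Let $P$ be a bounded complex of finitely generated projectives with $P^j=0$ for $j\le-n$ and $H^j(P\otimes_RS)=0$ for $j<0$. Then $H_1\in P^{\perp>0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The rows of $J$ are $E_{ii}J\cong H_1$ and $E_{i'i'}J\cong H_{i+1}$. We have $H_n=e_nR$, and for $i<n$ left multiplication by $E_{ii}$ gives an exact sequence
\[
0\to H_{i+1}\to e_iR\to H_i\to0 .
\]
So $\pd H_i\le n-i$.

Let $L$ be a submodule of a finite sum $\bigoplus H_i^{m_i}$. For $i\ge2$, the subspace $Le_i$ of $(kE_{ii})^{m_i}$ generates a direct summand of $H_i^{m_i}$ which is a sum of copies of $H_i$. After splitting off these summands, we are left with a module $L'=L'e_1$. It is a submodule of a finite sum of copies of $H_1\cong O$, and hence is itself such a sum. So $L$ is again a finite sum of modules $H_i$.

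It follows that $J_R$ and $R_R$ are noetherian. It also follows that the kernel of the projective cover of a finitely generated module has projective dimension at most $n-1$.

(2) Let $F=SE_{11}$ and $t=xE_{11}\in e_1Re_1$. The injective maps $Re_1\to F$, $r\mapsto x^{-m}rE_{11}$, identify $F$ with the direct limit of
\[
Re_1\xrightarrow{\ \cdot t\ }Re_1\xrightarrow{\ \cdot t\ }\cdots .
\]
Hence $F$ is flat, and $N\otimes_RF$ is the direct limit of $Ne_1\xrightarrow{\cdot t}Ne_1\xrightarrow{\cdot t}\cdots$ for every module $N$. For $N=S$ this shows that the multiplication $S\otimes_RF\to F$ is bijective. Now use that $S\cong F^{2n-1}$ as a left $S$-module.

(3) By the proof of (2), a module is torsion if and only if each of its elements is killed by a power of $t$. Suppose that $y$ is killed by no power of $t$. Since $tR\cong H_1$ and all proper quotients of $H_1$ are torsion, we have $ytR\cong H_1$. This module has no non-zero torsion submodule, so it cannot be contained in an essential extension of a torsion module.

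(4) Removing contractible summands, we may assume that the terms of $P$ are sums of modules $e_iR$ and that the differentials are matrices over $J$. The complex $P\otimes_RF$ is exact in negative degrees. The space $e_iR\otimes_RF=e_iF$ has a $Q$-basis consisting of $v_i=E_{i1}$ and, if $i<n$, of $v_{i'}=E_{i'1}$. From the shape of $J$ we read off two facts:
\begin{itemize}
\item $Jv_{i'}=0$ for all $i<n$;
\item for $r\in J$, the coefficient of $v_{i'}$ in $rv_j$ is zero unless $j\in\{1,i+1\}$.
\end{itemize}
Suppose that $e_iR$ occurs in $P^{-d}$, where $i<n$ and $d\ge1$. By the first fact, the corresponding vector $v_{i'}$ is a cycle in $P\otimes_RF$, so it is a boundary. By both facts, some $e_jR$ with $j\le i+1$ must then occur in $P^{-d-1}$.

If $e_1R$ occurred in $P^{-d}$ with $d\ge1$, we could repeat this argument $n-1$ times and would get $P^{-d-n+1}\ne0$, against the assumption. So $e_1R$ does not occur in negative degrees. Since $\Hom_R(e_iR,H_1)=0$ for $i\ge2$, the claim follows.
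\end{proof}

\begin{thm}\label{strict}
Let $n\ge2$ and $R\subseteq S$ be as above, and let $T$ be the direct sum of a set of representatives of the indecomposable injective $R$-modules. Then $T$ is an $n$-tilting module, and the following statements hold.
\begin{enumerate}
\item The coresolutions of $R$ in $\Add T$ induce exactly one recollement with $\Y\ne0$. Its ring epimorphism $\lambda$ is the inclusion $R\to S$, and $\Y\simeq\D(Q)$.
\item This recollement is not induced by any tilting module of projective dimension less than $n$. More generally, it is not induced, in the sense of Proposition \ref{silting}, by any silting object which is a complex of projectives in degrees $-n+1,\dots,0$.
\item $\lambda$ is not a universal localization.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{ring}(1), $\Add T$ is the class of injective modules, and $T$ is $n$-tilting.

(1) The functor $\Hom_R(-,S)\cong\Hom_S(-\otimes_RS,S)$ is exact and vanishes on torsion modules. Moreover, $S/R$ is torsion. Hence $S_R$ is the injective envelope of $R$. By Lemma \ref{ring}(3), the higher terms in the minimal injective coresolution
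\[
0\to R\to S\to T_1\to\dots\to T_n\to0
\]
are torsion. So $\Hom_R(T_+,S)=0$, and $\Y=\Tria S$ by Corollary \ref{zero}. This is the essential image of $\D(S)\simeq\D(Q)$, so $\lambda$ is the inclusion.

Any other injective coresolution has the minimal one as a direct summand. Its category $\widehat{T_+}$ is therefore a subcategory of $\Mod S$ closed under direct sums and summands. As $S$ is simple artinian, it is $0$ or $\Mod S$. It determines the recollement by Theorem \ref{main}(2).

(2) Suppose that a silting object $T'$ of the stated form induces our recollement, and put $\V=T'^{\perp>0}$. By \ref{tilt}, $\V=\mathcal P^{\perp>0}$ for a set $\mathcal P$ of bounded complexes of finitely generated projectives. We may assume that their differentials are matrices over $J$.

Let $P\in\mathcal P$. For degree reasons $(R/J)[n-1]\in\V$, which gives $P^j=0$ for $j\le-n$. By Proposition \ref{silting}(2) we have $S\cong qR\in\V$. Since $S$ is semisimple, this gives $H^j(P\otimes_RS)=0$ for $j<0$. Now Lemma \ref{ring}(4) shows that $H_1\in\V$.

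Using Proposition \ref{silting}(2) again, we get $aH_1\in\D^{\le0}$. Hence the map $H_1\to H^0(qH_1)\cong H_1\otimes_RS$ is surjective. But this map is the proper inclusion $OE_{11}\subset E_{11}S$, a contradiction.

(3) Let $\sigma$ be a map between finitely generated projectives such that $\sigma\otimes_RS$ is invertible. As $n\ge2$, Lemma \ref{ring}(4) applies to $\sigma$, placed in degrees $-1$ and $0$. So $\Hom_R(\sigma,H_1)$ is surjective. It is also injective, because $H_1\subseteq S$. If $\lambda$ were a universal localization, $H_1$ would thus be an $S$-module by \ref{epi}. We have just seen that it is not.
\end{proof}

\begin{ex}
{\it Theorem \ref{cotorsion} produces recollements that come from no tilting module of any finite projective dimension.}

Take the corner ring $e_1Re_1$ of the ring above, and call it $R$ again:
\[
R=\left\{\begin{pmatrix}f(0)&g\\0&f\end{pmatrix}\ \middle|\ f,g\in O\right\}\ \subseteq\ S=M_2(Q),
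\]
with rows and columns indexed by $1',1$. This is a local ring with residue field $k$ and radical $J\cong H_1\oplus H_1$. So $R$ is right noetherian, and its essential right ideals have finite colength. By Baer's criterion, $k^{\perp_1}$ is the class of injective modules. Hence Theorem \ref{cotorsion} applies to $\U=\{k\}$.

The proof of Lemma \ref{ring}(2) shows that $R\to S$ is an epimorphism with $S$ flat on the left. The module $k$ is torsion, so $S\in\widehat\U$. Finitely generated torsion modules have finite length, so $S/R$ is $\U$-filtered, and it lies in $\Tria k$ by Proposition \ref{cohom}(1). Therefore $qR\cong S$ and $\Y\simeq\D(S)$.

Suppose that a tilting module $T'$ induces this recollement, and write $T'^\perp=\U'^\perp$ with $\U'\subseteq\fmod R$. The modules in $\U'$ have finite projective dimension. They are even projective: as $Jv_{1'}=0$ and $F=SE_{11}$ is flat, no matrix over $J$ defines an injective map from a non-zero finitely generated free module. So $H_1\in T'^\perp$, and we reach the same contradiction as in the proof of Theorem \ref{strict}(2).
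\end{ex}

\end{document}
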